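# Deformation rings of complexes under arbitrary linear equivalences

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be a field and let $\Lambda,\Gamma$ be finite dimensional $k$-algebras. Isomorphisms of deformation rings are always isomorphisms of $k$-algebras.

### Known results

Bleher and Vélez-Marulanda [BV, Thms 1.1, 1.2, Prop. 3.2.6] proved that every $V\in D^b(\operatorname{mod}\Lambda)$ has a complete local Noetherian versal deformation ring $R(\Lambda,V)$, which is universal if $\operatorname{End}(V)=k$. They showed that nice two-sided tilting complexes preserve this ring. For modules over self-injective algebras, so do stable equivalences of Morita type.

For Gorenstein-projective modules, universality holds when $\underline{\operatorname{End}}(V)=k$ [BGV]. Invariance for such modules has been extended to singular equivalences of Morita type, with or without level, between Gorenstein algebras [BGV, V2]. The most recent extensions are to non-Gorenstein algebras [PV] and to Artinian base rings [P].

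All these invariance theorems require bimodules. They reflect the fact that deformations depend only on the dg endomorphism algebra [ELO]. A triangle equivalence of whole derived categories agrees on objects with one given by bimodules [Ri, Cor. 3.5], although it need not be given by bimodules itself [HXZ]. In general, however, a triangulated category does not determine its dg enhancement [RSV]. From a stable category and its simple modules, Rickard and Rouquier [RR] reconstruct the associated graded algebra, but not the algebra itself.

### New results

We prove invariance without bimodules, without compatibility of enhancements, and without assuming that the functor preserves triangles.

An *enhanced category* is a category $\mathcal T=H^0(\mathcal A)$, where $\mathcal A$ is a pretriangulated dg $k$-category. An object $V\ne0$ with $\dim\operatorname{Ext}^1(V,V)<\infty$ has a deformation functor $\operatorname{Def}_V$ with hull $R(V)$. This is $R(\Lambda,V)$ for complexes in $D^b(\operatorname{mod}\Lambda)$, and for Gorenstein-projective modules in the singularity category (Proposition 4).

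For a local ring $R$, put $\overline R=R/H^0_{\mathfrak m}(R)$, where $H^0_{\mathfrak m}(R)$ is the largest ideal of finite length.

**Theorem A.** *Let $\mathcal T,\mathcal T'$ be enhanced categories and let $G:\mathcal T\to\mathcal T'$ be any equivalence of the underlying $k$-linear categories. Let $V$ be as above, put $V'=GV$, and assume that the objects $G(V[-1])$ and $V'[-1]$ are isomorphic.*

- *(a) If $\operatorname{Hom}(V,V[-1])=0$, then $\operatorname{Def}_V\cong\operatorname{Def}_{V'}$. Thus $R(V)\cong R(V')$, and one ring is universal if and only if the other is.*
- *(b) If $\operatorname{End}(V)=k$, then both rings are universal and $\overline{R(V)}\cong\overline{R(V')}$. If $R(V)$ has positive depth, then $R(V)\cong R(V')$.*
- *(c) If $\dim\operatorname{Ext}^1(V,V)\le1$, and either $\operatorname{End}(V)$ is local or $G$ is a triangle functor, then $R(V)\cong R(V')$.*

One may take $\mathcal T$ to be just the triangulated subcategory generated by $V$. So the theorem covers every fully faithful $k$-linear triangle functor from that subcategory to an enhanced category. It also covers arbitrary $k$-linear singular equivalences.

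Stable equivalences between self-injective algebras without blocks of Loewy length 2 commute with syzygies on objects [ARS, X.1.12]. This gives the following.

**Corollary.** *Let $G$ be any $k$-linear stable equivalence between two such algebras $\Lambda,\Gamma$, and let $\underline{\operatorname{End}}(V)=k$. Then $R(\Lambda,V)$ and $R(\Gamma,GV)$ are isomorphic modulo their largest ideals of finite length. They are isomorphic if either has positive depth or embedding dimension at most one.*

Some hypothesis on $V$ is unavoidable, even for triangle equivalences.

**Theorem B.** *In each case below there are local symmetric $k$-algebras $\Lambda,\Gamma$ and a $k$-linear triangle equivalence $\underline{\operatorname{mod}}\,\Lambda\to\underline{\operatorname{mod}}\,\Gamma$ sending the simple module $k$ to the simple module $k$, with the stated properties.*

1. *If $k$ has characteristic $0$ and is not algebraic over $\mathbb Q$, then $R(\Lambda,k^{343})\not\cong R(\Gamma,k^{343})$. If $k$ is also algebraically closed, for example $k=\mathbb C$, there is no stable equivalence of Morita type between $\Lambda$ and $\Gamma$.*
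2. *If $k$ is imperfect, then the universal deformation rings $R(\Lambda,k)$ and $R(\Gamma,k)$ are non-isomorphic Artinian $k$-algebras of embedding dimension two.*

Part 2 shows that the depth condition in (b) and the bound in (c) cannot be removed. I do not know whether the depth condition can be removed over perfect fields.

We also sharpen both assertions of [BV, Thm 1.1].

**Theorem C.** *Let $V\in D^b(\operatorname{mod}\Lambda)$ and $R=R(\Lambda,V)$.*

1. *$R$ is universal if and only if every endomorphism of $V$ lifts to the versal deformation over $R/\mathfrak m^n$ for every $n$.*
2. *$R$ is the completed local ring of a $k$-scheme of finite type at a rational point. Every such ring is the universal deformation ring of a module over some finite dimensional $k$-algebra.*

Theorems A and B are the main contributions. Section 2, including Theorem C, adapts classical methods of Schlessinger [S], Kuranishi and Goldman–Millson [GM].

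## 2. Deformations in an enhanced category

By the Yoneda embedding, we regard $\mathcal T$ as a strictly full triangulated subcategory of a homotopy category of dg modules. Let $E$ be the dg endomorphism algebra of $V$.

Let $A=k\oplus\mathfrak m$ be a finite dimensional algebra with $\mathfrak m$ a nilpotent ideal. A *Maurer–Cartan (MC) element* is an $\alpha\in\mathfrak m\otimes E^1$ with $d\alpha+\alpha^2=0$. The gauge group $1+\mathfrak m\otimes E^0$ acts by
$$g*\alpha=g\alpha g^{-1}-(dg)g^{-1},$$
and $\operatorname{Def}_V(A)$ is the set of orbits. Put
$$d_{\alpha\beta}f=df+\beta f-(-1)^{|f|}f\alpha .$$
Then $\beta=g*\alpha$ means $d_{\alpha\beta}g=0$.

The algebra $A$ is commutative except in Lemma 1 and in the proof of A(c). Over complete rings we use compatible systems. A *small extension* is a surjection $A\to B$ with one-dimensional kernel $I$.

### The hull

Choose a graded space $H$ of cocycles representing $H^*(E)$, with $1\in H$. Choose a projection $\operatorname{pr}:E\to H$ and a homotopy $h$ with
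$$1-\operatorname{pr}=dh+hd,\qquad h^2=h\operatorname{pr}=\operatorname{pr}h=0.$$
Call $\alpha$ *normal* if $h\alpha=0$. Let $\xi_1,\dots,\xi_r$ be a basis of $H^1$. Define power series in noncommuting variables $x_i$ by
$$\omega=\sum x_i\otimes\xi_i-h(\omega^2),\qquad \kappa=\operatorname{pr}(\omega^2).$$

**Lemma 1.** *Normal MC elements over $A$ correspond bijectively, via $a\mapsto\omega(a)$, to the tuples $a\in\mathfrak m^{\oplus r}$ with $\kappa(a)=0$. An MC element that is normal modulo an ideal $J\subseteq\mathfrak m$ can be made normal by a gauge element in $1+J\otimes E^0$.*

*Proof.* A normal MC element satisfies $\alpha=\operatorname{pr}\alpha-h(\alpha^2)$ and $\operatorname{pr}(\alpha^2)=0$. So it has the stated form, with $a$ determined by $\operatorname{pr}\alpha$.

Conversely, let $\alpha=\omega(a)$ with $\kappa(a)=0$. Then $F=d\alpha+\alpha^2$ satisfies $F=hd(\alpha^2)=h(F\alpha-\alpha F)$. Hence $F=0$ by nilpotence.

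Finally, suppose $h\alpha\in J\otimes E$. Then $(1+h\alpha)*\alpha\equiv\alpha-dh\alpha$ modulo $\mathfrak mJ+J\mathfrak m$, and $h$ kills the right side. Iterate. ∎

It follows that
$$R(V)=k[[x_1,\dots,x_r]]/(\text{coordinates of }\kappa\text{ in a basis of }H^2)$$
is a hull of $\operatorname{Def}_V$, with versal element $\omega$. A map $\psi:R(V)\to B$ lifts along a surjection $A\to B$ exactly when the MC element $\psi(\omega)$ lifts.

**Lemma 2.** *Let $\phi:R'\to R$ be a surjection of complete local Noetherian $k$-algebras with residue field $k$ and equal embedding dimensions. Suppose that, for every small extension $A\to B$, a map $\psi:R\to B$ lifts to $A$ whenever $\psi\phi$ does. Then $\phi$ is an isomorphism.*

*Proof.* Suppose $J=\ker\phi\subseteq\mathfrak m'^2$ is nonzero. Choose $n$ with $J\not\subseteq\mathfrak m'^n$, and an ideal $J_0\supseteq\mathfrak m'^n$ of codimension one in $J+\mathfrak m'^n$. Put $A=R'/J_0$ and $B=R/\mathfrak m^n$.

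By hypothesis $R\to B$ lifts to $A$. The lift is surjective on cotangent spaces, hence surjective, and it kills $\mathfrak m^n$. This contradicts $\dim A>\dim B$. ∎

**Lemma 3.** *A dg algebra map $f:E\to E'$ that is surjective on $H^0$, bijective on $H^1$ and injective on $H^2$ induces an isomorphism of deformation functors.*

*Proof.* The element $f(\omega)$ is classified by a map $\phi$ of hulls that is bijective on cotangent spaces. The obstruction to lifting an MC element $\beta$ along a small extension is $[d\tilde\beta+\tilde\beta^2]\in I\otimes H^2$, where $\tilde\beta$ is any lift. Since $H^2f$ is injective, Lemma 2 shows that $\phi$ is an isomorphism. This gives surjectivity.

Two MC elements $\alpha,\beta$ are gauge equivalent exactly when the cocycle $\beta-\alpha=d_{\alpha\beta}1$ is a boundary in $(\mathfrak m\otimes E,d_{\alpha\beta})$. The cone of $\mathfrak m\otimes f$ is filtered by copies of the cone of $f$, so its $H^0$ vanishes. Thus $\mathfrak m\otimes f$ is injective on $H^1$, which gives injectivity. ∎

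Isomorphic objects have quasi-isomorphic dg endomorphism algebras, so they have isomorphic deformation functors.

**Proposition 4.** *For $V\in D^b(\operatorname{mod}\Lambda)$, the functor $\operatorname{Def}_V$ is the deformation functor of [BV]. For a non-projective Gorenstein-projective module, it may also be computed in the singularity category. In particular, it may be computed in $\underline{\operatorname{mod}}\,\Lambda$ if $\Lambda$ is self-injective.*

*Proof.* By continuity [BV, Prop. 2.4.4], it suffices to consider Artinian $A$. Take $E=\operatorname{End}^\bullet_\Lambda(P)$, where $P$ is a minimal projective resolution of $V$. An MC element gives a quasi-lift $(A\otimes P,d+\alpha)$. Filtering by powers of $\mathfrak m$ shows that it has finite tor dimension.

By [BV, §2.2], any quasi-lift is represented by a bounded above complex $M$ of finitely generated projective $A\otimes\Lambda$-modules, which we may take minimal. Its identification with $V$ is then represented by an isomorphism of complexes $k\otimes_AM\cong P$. This lifts to a graded isomorphism $M\cong A\otimes P$, so $M$ comes from an MC element.

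An isomorphism of quasi-lifts is a $d_{\alpha\beta}$-cocycle $g$ whose reduction has the form $1+ds$. Then $g-d_{\alpha\beta}s$ is a gauge equivalence.

The functor to the singularity category has a dg lift [D], and the stable category of Gorenstein-projective modules embeds fully in the singularity category [BJO]. For such a module, the quotient functor is therefore surjective on endomorphisms and bijective on positive self-extensions. Apply Lemma 3. ∎

### The functor attached to a deformation

An MC element $\alpha$ over $A$ defines a $k$-linear functor
$$\Phi_\alpha:\operatorname{mod}A\to\mathcal T,\qquad \Phi_\alpha N=(N\otimes V,\ 1\otimes d_V+\alpha).$$
It sends short exact sequences to graded-split exact sequences, hence to triangles.

The morphism complex from $\Phi_\alpha N$ to $\Phi_\beta N'$ is $\operatorname{Hom}_k(N,N')\otimes E$, with differential $d_{\alpha\beta}=d+\delta$. The operator $h\delta$ is nilpotent. On $K(N,N')=\operatorname{Hom}_k(N,N')\otimes H$ put
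$$\iota=\sum_{n\ge0}(-h\delta)^n,\qquad D=\operatorname{pr}\delta\,\iota. \tag{1}$$
By the homological perturbation lemma [C], $D$ is a differential and $\iota$ is a quasi-isomorphism from $(K,D)$ to the morphism complex. These formulas are natural in $N$ and $N'$. They apply equally to the subcomplex $A\otimes E\subseteq\operatorname{End}_k(A)\otimes E$, where they are $A$-linear and commute with base change.

### Proof of Theorem C

**(1)** This argument works in any enhanced category. Apply (1) to $(A\otimes E,d_{\alpha\alpha})$, whose $H^0$ is the endomorphism ring of the deformation. By Nakayama's lemma, all endomorphisms of $V$ lift exactly when $D:A\otimes H^0\to A\otimes H^1$ vanishes.

Suppose it vanishes for the versal element, hence for all normal elements. Let $\alpha$ and $\beta=g*\alpha$ be normal. We show $\alpha=\beta$ by induction along small extensions, so assume $\alpha\equiv\beta$ modulo $I$.

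Since $D=0$ in degree zero and boundaries always lift, the reduction of $g$ lifts to a $d_{\alpha\alpha}$-cocycle $g_0$. Write $gg_0^{-1}=1+u$ with $u\in I\otimes E^0$. Then $\beta=\alpha-du$, so $\operatorname{pr}\beta=\operatorname{pr}\alpha$ and $\beta=\alpha$. Thus $R$ is universal. In particular this holds if $\operatorname{End}(V)=k$.

Otherwise, choose $n$ minimal such that $Df\ne0$ over $A=R/\mathfrak m^{n+1}$ for some $f\in H^0$. The coefficients of $Df$ lie in $\mathfrak m^n$, so $d_{\omega\omega}\iota f=\iota Df=Df$. Over $A[\epsilon]/(\epsilon^2)$ we get
$$(1+\epsilon\,\iota f)*\omega=\omega-\epsilon Df.$$
Two distinct normal elements are gauge equivalent, so $R$ is not universal.

**(2)** Represent $V$ by a bounded complex of finite dimensional modules. By the bar resolution, $E$ is quasi-isomorphic to the Hochschild cochain algebra $C^\bullet(\Lambda,\operatorname{End}_k^\bullet V)$, which is finite dimensional in each degree. In this model, Lemma 1 identifies $R$ with the completed local ring at $0$ of the affine scheme
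$$\{\alpha\in E^1: h\alpha=0,\ d\alpha+\alpha^2=0\}.$$

For the converse we use the familiar Beilinson-quiver construction. Let $f_j\in k[t_1,\dots,t_r]$ vanish at $0$, and homogenize them to forms $F_j(t_0,\dots,t_r)$ of a common degree $m\ge2$. Take vertices $0,\dots,m$, arrows $t_0,\dots,t_r$ from each vertex to the next, and relations $t_at_b=t_bt_a$ and $F_j=0$.

Let $V$ be $k$ at each vertex, with $t_0=1$ and the other arrows zero. Each deformation has a unique representative with $A$ at each vertex and $t_0=1$. The relations then say that each $t_a$ acts by one scalar in $\mathfrak m$ at all levels, and that these scalars satisfy the $f_j$. So the universal deformation ring is $k[[t_1,\dots,t_r]]/(f_j)$. ∎

*Remark.* The sufficient condition for universality stated in the preprint [V1, Thm 1.1(i)] needs an extra hypothesis. For $\Lambda=k[x]/(x^2)$, the complex $k\oplus\Lambda\oplus\Lambda[1]$ has endomorphism ring $k$ in the singularity category. But the projector onto $\Lambda$ does not lift when $\Lambda\oplus\Lambda[1]$ is given the differential $\epsilon$. By Theorem C the ring is not universal.

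## 3. Recovering deformations from the linear category

Call $X\xrightarrow fY\xrightarrow gZ$ a *cone sequence* if it extends to a distinguished triangle. Recall that $f$ is *right minimal* if $fu=f$ forces $u$ to be invertible. *Left minimal* is defined dually.

**Lemma 5.** *If $(f,g)$ is a cone sequence, then $f$ is right minimal if and only if $g$ is left minimal. In that case $(Gf,Gg)$ is a cone sequence for every additive equivalence $G$ of triangulated categories.*

*Proof.* Any $u$ with $fu=f$ extends to an endomorphism $(u,1,w)$ of the triangle, and so does any $w$ with $wg=g$. In such an endomorphism, $u$ is invertible exactly when $w$ is. This proves the first claim.

Complete $Gf$ to a cone sequence $(Gf,g')$. Since $Gf$ is right minimal, $g'$ is left minimal. Thus $g'$ and $Gg$ are both left minimal weak cokernels of $Gf$, so they differ by an isomorphism. ∎

Call a $k$-linear functor $\Psi:\operatorname{mod}A\to\mathcal T$

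- *exact* if it sends short exact sequences to cone sequences;
- *tight* if $\mathcal T(\Psi Z,\Psi N)\to\mathcal T(\Psi Y,\Psi N)$ is injective for every surjection $Y\to Z$ and every $N$.

A tight functor sends surjections to left minimal maps. By Lemma 5, **if $\Psi$ is exact and tight, then so is $G\Psi$**, for every $k$-linear equivalence $G$.

In abelian categories, deformations can be viewed as exact functors [BB]. Proposition 7 below shows that tightness suffices to recover a deformation in the triangulated setting, even when $V$ has negative self-extensions.

Fix a small extension $\pi:A\to B$ with kernel $I$. It gives exact sequences
$$0\to\mathfrak m\xrightarrow{j}A\xrightarrow{e}k\to0,\qquad 0\to\mathfrak n\xrightarrow{\bar j}B\xrightarrow{\bar e}k\to0$$
and a surjection $\pi_0:\mathfrak m\to\mathfrak n$. Note that $\mathfrak m$ is a $B$-module.

Let $\beta$ be an MC element over $B$ and let $N$ be a $B$-module. For a degree one cocycle $c$ in
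$$\operatorname{Hom}^\bullet(V,\Phi_\beta N)=(N\otimes E,\ d+\beta\,\cdot),$$
let $C(c)$ be $\Phi_\beta N\oplus V$ with differential $\left(\begin{smallmatrix}d&c\\0&d\end{smallmatrix}\right)$. Then $\Phi_\beta B=C(\beta)$, with $N=\mathfrak n$.

If $\alpha\in\mathfrak m\otimes E^1$ lifts $\beta$, then $\beta\cdot\alpha=\alpha^2$. So the MC lifts of $\beta$ are exactly the cocycles $\alpha\in\operatorname{Hom}^1(V,\Phi_\beta\mathfrak m)$ with $\pi_0\alpha=\beta$. For these, $\Phi_\alpha A=C(\alpha)$.

**Lemma 6.** *The element $\beta$ lifts to an MC element over $A$ if and only if every morphism $W\to\Phi_\beta\mathfrak n$ in $\mathcal T$ that is killed by $\Phi_\beta\bar j$ factors through $\Phi_\beta\pi_0$.*

*Proof.* The map $V[-1]\to\Phi_\beta\mathfrak n$ given by $\beta$ is a weak kernel of $\Phi_\beta\bar j$. So the condition says that $[\beta]$ lifts to $H^1(\mathfrak m\otimes E)$. Since $\mathfrak m\otimes E\to\mathfrak n\otimes E$ is surjective, this means that $\beta$ itself lifts to a cocycle. ∎

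**Proposition 7.** *Let $\Psi:\operatorname{mod}A\to\mathcal T$ be exact and tight, and let $\theta:\Phi_\beta\to\Psi|_{\operatorname{mod}B}$ be a natural isomorphism. Then $\beta$ has an MC lift $\alpha$ such that $\theta$ extends to a natural isomorphism $\Phi_\alpha\to\Psi$.*

*Proof.* **Step 1: the module $A$.** Since $(\Psi j,\Psi e)$ is a cone sequence, there are a cocycle $c\in\operatorname{Hom}^1(V,\Phi_\beta\mathfrak m)$ and an isomorphism $\vartheta:C(c)\to\Psi A$ with
$$\vartheta j_c=\Psi(j)\theta_{\mathfrak m},\qquad \Psi(e)\vartheta=\theta_ke_c.$$
Here $j_c$ and $e_c$ are the inclusion and projection of $C(c)$. The morphism
$$\rho=\theta_B^{-1}\Psi(\pi)\vartheta:C(c)\to C(\beta)$$
satisfies $\rho j_c=\Phi_\beta(\bar j\pi_0)$ and $\Phi_\beta(\bar e)\rho=e_c$ in $\mathcal T$.

Homotopies extend along the graded-split injection $j_c$. So we can choose a representative of $\rho$ for which the first equality is strict:
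$$\rho=\begin{pmatrix}\pi_0&u\\0&v\end{pmatrix},\qquad u\in\mathfrak n\otimes E^0,\quad v\in Z^0E.$$
The second equality says $ve_c=e_c$ in $\mathcal T$, so $[v]=1$ by tightness. After subtracting the boundary of a homotopy supported on the summand $V$, we may assume $v=1$.

Lift $u$ to $\tilde u\in\mathfrak m\otimes E^0$. Conjugating the differential by $\gamma=\left(\begin{smallmatrix}1&\tilde u\\0&1\end{smallmatrix}\right)$ gives an isomorphism $\gamma:C(c)\to C(\alpha)$ for some cocycle $\alpha$. Now $\rho\gamma^{-1}=\operatorname{diag}(\pi_0,1)$ is a chain map, so $\pi_0\alpha=\beta$.

Thus $\alpha$ is an MC lift. The isomorphism $\theta_A=\vartheta\gamma^{-1}:\Phi_\alpha A\to\Psi A$ is compatible with $\theta_{\mathfrak m}$ along $j$ and with $\theta_B$ along $\pi$.

**Step 2: free modules.** Multiplication by $a\in\mathfrak m$ factors as
$$A\xrightarrow{\pi}B\xrightarrow{a}\mathfrak m\xrightarrow{j}A,$$
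and the middle map is a map of $B$-modules. Hence $\theta_A$ commutes with multiplication by $a$. It commutes with scalars by $k$-linearity. So it defines a natural isomorphism $\theta_F$ on free modules, compatible with $\mathfrak mF\to F$ and with $F\to F/IF$.

**Step 3: all modules.** For each $N$ choose a projective cover $q:F\to N$. Its kernel $L\subseteq\mathfrak mF$ is a $B$-module, and $\theta_L,\theta_F$ are compatible with $L\to F$. Axiom TR3 gives an isomorphism $\theta'_N$ with $\theta'_N\Phi_\alpha(q)=\Psi(q)\theta_F$.

Given $f:N\to N'$, lift it to the covers. Step 2 then gives
$$\theta'_{N'}\,\Phi_\alpha(f)\,(\theta'_N)^{-1}\,\Psi(q)=\Psi(f)\Psi(q).$$
By tightness we may cancel $\Psi(q)$, so $\theta'$ is natural.

If $N$ is a $B$-module, then $q$ factors through $F/IF$. Hence also $\theta_N\Phi_\alpha(q)=\Psi(q)\theta_F$, and tightness gives $\theta_N=\theta'_N$. ∎

A linear functor on $\operatorname{mod}k$ is determined by its value at $k$. By induction, every exact tight $\Psi$ with an isomorphism $\Psi k\cong V$ is therefore isomorphic, compatibly with that isomorphism, to some $\Phi_\alpha$.

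## 4. Proof of Theorem A

Write $(R,\omega)$ and $(R',\omega')$ for the hulls of $V$ and $V'$. Since $G(V[-1])\cong V'[-1]$, they have equal embedding dimensions. Moreover, the hypotheses on morphism spaces in (a)–(c) hold for $V$ exactly when they hold for $V'$.

### Part (a)

Let $\operatorname{Ex}_V(A)$ be the set of isomorphism classes of exact functors $\Psi:\operatorname{mod}A\to\mathcal T$ equipped with an isomorphism $\Psi k\cong V$. For such a functor, induction on lengths gives $\mathcal T(\Psi N[1],\Psi N')=0$. Hence every such functor is tight.

By Lemma 5, $G$ and a quasi-inverse induce a natural bijection $\operatorname{Ex}_V\cong\operatorname{Ex}_{V'}$. It remains to prove that the natural map
$$\operatorname{Def}_V(A)\to\operatorname{Ex}_V(A),\qquad\alpha\mapsto\Phi_\alpha,$$
is bijective, since the same argument applies to $V'$. It is surjective by Proposition 7.

Let $\theta:\Phi_\alpha\to\Phi_\beta$ be a natural isomorphism with $\theta_k=1$. Since $H^{-1}=0$, formula (1) identifies $\mathcal T(\Phi_\alpha A,\Phi_\beta A)$ with the sub-bimodule $\ker D\subseteq\operatorname{End}_k(A)\otimes H^0$. By naturality, $\theta_A$ commutes with all multiplications, so it lies in $A\otimes H^0$.

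Thus $g=\iota(\theta_A)$ is a $d_{\alpha\beta}$-cocycle in $A\otimes E^0$. Its reduction $\bar g$ satisfies
$$\bar g\,\Phi_\alpha(e)=\Phi_\beta(e)\theta_A=\Phi_\alpha(e)$$
in $\mathcal T$. Tightness gives $\bar g=1+ds$ for some $s$. Then $g-d_{\alpha\beta}s$ is a gauge equivalence from $\alpha$ to $\beta$. ∎

### Part (b)

Universality was proved in C(1).

**Claim.** *If $S$ is a quotient of $R$ of positive depth, then $\Phi_\omega$ is fully faithful on $S$-modules of finite length.*

Use (1). We have $K^0(N,N')=\operatorname{Hom}_k(N,N')\otimes1$. For $f\in K^0$, normality of $\omega$ gives $h\delta f=0$. Hence
$$\iota f=f\otimes1,\qquad Df=\sum_i(x_if-fx_i)\otimes\xi_i .$$
So the cocycles in $K^0$ are exactly the $S$-linear maps. It follows that $\Phi_\omega$ is full, with kernel $DK^{-1}(N,N')$.

Let $f$ lie in this kernel. For all large $n$ there is a surjection $F_n=(S/\mathfrak m^n)^b\to N'$. The map $K^{-1}(N,F_n)\to K^{-1}(N,N')$ is surjective. Hence $f$ lifts to an element of $DK^{-1}(N,F_n)$, which is an $S$-linear map $N\to F_n$.

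Choose a nonzerodivisor $y\in\mathfrak m$ with $yN=0$. By the Artin–Rees lemma, there is $n_0$ with $(\mathfrak m^n:y)\subseteq\mathfrak m^{n-n_0}$ for all large $n$. So the lift has image in $\mathfrak m^{n-n_0}F_n$, which maps to zero in $N'$ for large $n$. Thus $f=0$, proving the claim.

For such an $S$, the functor $\Phi_\omega$ is exact and tight, and hence so is $G\Phi_\omega$. Apply Proposition 7 along a tower of small extensions with limit $S$, and then apply Lemma 1. We obtain a map $\phi:R'\to S$ and a natural isomorphism
$$G\Phi_\omega\cong\Phi_{\phi(\omega')}\tag{2}$$
on $S$-modules of finite length.

The map $\phi$ is surjective. Otherwise there is a surjection $\psi:S\to k[\epsilon]$ onto the dual numbers with $\psi\phi(\mathfrak m')=0$. By (2), the map $\Phi_\omega(k[\epsilon])\to\Phi_\omega(k)$ then splits. But its connecting morphism is the nonzero class in $H^1$ given by $\psi(\omega)$, a contradiction.

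If $R$ is not Artinian, take $S=\overline R$. Then $R'$ is not Artinian, and $\phi$ induces a surjection $\overline{R'}\to\overline R$. By symmetry there is a surjection in the other direction. Surjective endomorphisms of Noetherian rings are bijective, so $\overline R\cong\overline{R'}$. If $R$ is Artinian, then so is $R'$ by symmetry, and both quotients are zero.

If $R$ has positive depth, take $S=R$. The condition in Lemma 6 involves only the linear category, so $G$ preserves and reflects it. By (2), a map $\psi:R\to B$ therefore lifts along a small extension exactly when $\psi\phi$ does. Lemma 2 shows that $\phi$ is an isomorphism. ∎

### Part (c)

If $\operatorname{Ext}^1(V,V)=0$, both rings are $k$. Otherwise both are quotients of $k[[x]]$, so it suffices to compare their lengths.

A *tower of length $n$* consists of maps
$$0=X_0\xrightarrow{i_0}X_1=V\xrightarrow{i_1}X_2\to\cdots\to X_n$$
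and cone sequences $V[-1]\xrightarrow{u_j}X_j\xrightarrow{i_j}X_{j+1}$ for $1\le j<n$, such that $u_j$ does not factor through $i_{j-1}$.

Triangle equivalences preserve towers. If $\operatorname{End}(V)$ is local, the nonzero maps $u_j$ are right minimal, so $G$ and its quasi-inverse preserve towers by Lemma 5. It remains to show that a tower of length $n$ exists exactly when $\dim_kR\ge n$.

Let $\mathfrak u$ be the space of strictly upper triangular $n\times n$ matrices. Representing the successive $u_j$ by cocycles gives the columns of an MC element $\alpha$ over $k\oplus\mathfrak u$. Conversely, every such MC element gives a sequence of cones. The non-factorization condition says that every entry $\alpha_{j,j+1}$ has nonzero class in $H^1$. These classes are gauge invariant.

By Lemma 1, a tower therefore exists exactly when $\kappa(a)=0$ for some $a\in\mathfrak u$ with all $a_{j,j+1}\ne0$. Such a matrix has minimal polynomial $x^n$. So the condition is that $x^n$ divides every coordinate of $\kappa$, that is, $\dim_kR\ge n$. ∎

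## 5. Proof of Theorem B

We keep a ring fixed and change its $k$-algebra structure. Rizzardo and Van den Bergh [RV] previously used transcendental fields to produce exotic linear enhancements.

### Changing the scalars

Let $\Lambda$ be a local symmetric algebra with radical $\mathfrak m$, residue field $k$ and symmetrizing form $\lambda$. The next lemma is a form of Auslander–Reiten duality.

**Lemma 8.** *Let $z\in\Lambda$ be central. If $\lambda(z\operatorname{tr}g)=0$ for every square matrix $g$ over $\Lambda$ with $g^2=0$, then $z$ acts as zero on $\underline{\operatorname{mod}}\,\Lambda$.*

*Proof.* Write a module as $M=P/L$, with $P$ free of finite positive rank. The form $\lambda\operatorname{tr}(gg')$ on $\operatorname{End}_\Lambda(P)$ is symmetric and nondegenerate. Consider the left ideal $\mathcal L=\{g:gL=0\}$ and the right ideal $\mathcal R=\{g:gP\subseteq L\}$.

If $g\perp\mathcal L$, then $\mathcal Lg=0$. Since $M$ embeds in a free module, this gives $gP\subseteq L$. If $g\perp\mathcal R$, then $g\mathcal R=0$, so $gL=0$. Thus every element of $(\mathcal L+\mathcal R)^\perp$ has square zero.

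The hypothesis now gives $z\cdot1_P\in\mathcal L+\mathcal R$. The summand in $\mathcal L$ induces a map $M\to P$ whose composite with $P\to M$ is multiplication by $z$. ∎

Suppose that $z$ satisfies Lemma 8 and that $z^2=0$. For a derivation $\eta:k\to k$, the map
$$\sigma:k\to Z(\Lambda),\qquad\sigma(a)=a+\eta(a)z,$$
is a ring homomorphism. Let $\Gamma$ be the ring $\Lambda$ with the $k$-algebra structure $\sigma$.

The algebras $\Lambda$ and $\Gamma$ have the same associated graded algebra. The form $a\mapsto\lambda(a)-\eta(\lambda(za))$ is a $\sigma$-linear trace that is nonzero on the socle, so $\Gamma$ is symmetric.

The triangulated stable category depends only on the ring. By Lemma 8, the two actions of $k$ on it coincide. Hence **the identity functor is a $k$-linear triangle equivalence** $\underline{\operatorname{mod}}\,\Lambda\to\underline{\operatorname{mod}}\,\Gamma$.

To check the hypothesis of Lemma 8 we use the following fact, for any field $K$.

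$(*)$ *The trace of a square-zero matrix over $K[s]/(s^N)$ is divisible by $s^{\lceil N/2\rceil}$.*

Indeed, a lift to $K[[s]]$ has square divisible by $s^N$, so its eigenvalues have valuation at least $N/2$.

### Characteristic zero

Let $q\in k$ be transcendental over $\mathbb Q$, and choose a derivation with $\eta(q)=q$. Put
$$\Lambda=k\langle x,y,w\rangle/(xy-qyx,\ yw-qwy,\ wx-qxw,\ x^7,\ y^7,\ w^7).$$
The monomials $x^ay^bw^e$ with exponents at most $6$ form a basis, so $\dim\Lambda=343$. The element $c=xyw$ is central, and $c^6$ spans the socle.

Let $\lambda(c^6)=1$, and let $\lambda$ vanish in lower degrees. Two monomials whose product is a nonzero multiple of $c^6$ commute, so $\lambda$ is symmetrizing. Put $z=c^5$. Then $z^2=0$.

**Step 1: $z$ satisfies Lemma 8.** Let $g^2=0$. The scalar $\tau=\lambda(z\operatorname{tr}g)$ is the coefficient of $xyw$ in $\operatorname{tr}g$. Suppose $\tau\ne0$.

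Let $C\subset k$ be the $\mathbb Q$-algebra generated by $q^{\pm1}$, $\tau^{-1}$ and the coefficients of $g$. By Chevalley's theorem, all but finitely many $\zeta\in\overline{\mathbb Q}$ are the image of $q$ under a homomorphism $C\to\overline{\mathbb Q}$. Choose one with $\zeta$ a root of unity of order $\ell>3$.

Take $X,Y\in GL_\ell(\overline{\mathbb Q})$ with $XY=\zeta YX$, and put $W=(XY)^{-1}$. Then $(x,y,w)\mapsto(sX,sY,sW)$ represents the specialized algebra over $\overline{\mathbb Q}[s]/(s^7)$.

Conjugation by $X$ and $Y$ shows that $\operatorname{tr}(X^aY^bW^e)=0$ unless $a\equiv b\equiv e\pmod\ell$. So the coefficient of $s^3$ in the trace of the image of $g$ is $\ell$ times the image of $\tau$. This is nonzero, contradicting $(*)$.

Let $\Gamma$ be the resulting algebra. An *Euler derivation* of a local $k$-algebra is a $k$-derivation $\partial$ with $\partial a\equiv a\pmod{\mathfrak m^2}$ for all $a\in\mathfrak m$.

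**Step 2: $\Gamma$ has no Euler derivation.** Suppose $\partial$ is one, and regard it as a derivation of the ring $\Lambda$. It kills $\sigma(q)=q(1+z)$, and $\partial z\equiv15z\pmod{\mathfrak m^{16}}$. Hence $\partial q\equiv-15qz\pmod{\mathfrak m^{16}}$. Since $\mathfrak m^{19}=0$, we get
$$\lambda(\partial(q)\,yxw)=-15.$$
On the other hand, apply $\partial$ to $xy=qyx$, multiply on the right by $w$, and apply the trace $\lambda$. This gives
$$\lambda(\partial(q)\,yxw)=\lambda\big(\partial(x)(yw-qwy)\big)+\lambda\big(\partial(y)(wx-qxw)\big)=0,$$
a contradiction.

**Step 3: the deformation rings differ.** Let $n=343$, and let $Q$ be the power series ring in the entries of three generic $n\times n$ matrices. Let $J$ be the ideal generated by the entries of the relations of $\Gamma$, evaluated at these matrices.

The ring $Q/J$ pro-represents the homomorphisms $\Gamma\to M_n(A)$ that lift $k^n$. Deformations are their orbits under conjugation by $1+M_n(\mathfrak m_A)$, and this action is trivial over $k[\epsilon]$. Hence $R(\Gamma,k^n)=Q/J$. The same description holds for $\Lambda$. Its relations are homogeneous, so $R(\Lambda,k^n)$ has an Euler derivation.

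Suppose the two rings are isomorphic. Then some Euler derivation $\partial$ of $Q$ preserves $J$. The derivations of $Q$ form a product of finite dimensional rational $GL_n$-modules, and those preserving $J$ form a closed invariant subspace. Applying the Reynolds operator in each degree, we may assume that $\partial$ is $GL_n$-invariant.

The values of $\partial$ on the three generic matrices are then equivariant matrix-valued series. By Procesi's theorem [Pr], each homogeneous component is a linear combination of words in the matrices, multiplied by products of traces of nonempty words. Discard all terms containing traces. This gives noncommutative series $f_x,f_y,f_w$ with leading terms $x,y,w$.

Write the regular representation of $\Gamma$ so that $x,y,w$ act by strictly upper triangular matrices. Conjugating by a diagonal matrix of powers of $s$, we may assume their entries lie in $sk[s]$. This defines a map $\operatorname{ev}:Q\to k[[s]]$ that kills $J$ and all traces of nonempty words.

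The homomorphism $\operatorname{ev}+\epsilon\operatorname{ev}\partial$ also kills $J$. Since the regular representation is faithful, the elements
$$x+\epsilon f_x,\qquad y+\epsilon f_y,\qquad w+\epsilon f_w$$
of $\Gamma[\epsilon]$ satisfy the relations of $\Gamma$. They define an Euler derivation of $\Gamma$, contradicting Step 2.

**Step 4: there is no equivalence of Morita type.** Let $k$ be algebraically closed. By [Ro, Thm 4.15], a stable equivalence of Morita type between self-injective algebras gives an isomorphism of algebraic groups $\operatorname{Out}^0(\Lambda)\cong\operatorname{Out}^0(\Gamma)$. The first group contains the three-dimensional torus that rescales $x,y,w$.

The kernel of $\operatorname{Out}(\Gamma)\to GL(\mathfrak m/\mathfrak m^2)=GL_3$ is unipotent. So the image of $\operatorname{Aut}(\Gamma)$ would contain a maximal torus of $GL_3$, and hence the scalars. Passing to Lie algebras gives an Euler derivation of $\Gamma$, contradicting Step 2. This proves B(1).

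### Imperfect fields

Let $\operatorname{char}k=p$, let $t\in k\setminus k^p$, and choose a derivation with $\eta(t)=1$. Put $K=k(t^{1/p})$ and
$$\Lambda=k[x,y]/(y^p-tx^p,\ x^{2p+2}),\qquad z=x^{p+1}y^{p-1}.$$
This is a graded complete intersection, hence symmetric. It has basis $x^iy^j$ with $i<2p+2$ and $j<p$. Its socle is spanned by $v=x^pz$, of degree $3p$. Thus $z^2=0$ and $z\mathfrak m^{p+1}=0$.

The graded map $\Lambda\to K[s]/(s^{2p+2})$ given by $x\mapsto s$ and $y\mapsto t^{1/p}s$ is injective in degrees at most $p$. By $(*)$, traces of square-zero matrices over $\Lambda$ lie in $\mathfrak m^{p+1}$. So Lemma 8 applies. The resulting algebra $\Gamma$ has the same monomial basis, and
$$\Gamma\cong k[x,y]/(y^p-tx^p+x^{2p+1}y^{p-1},\ x^{2p+2}).$$

A deformation of the simple module $k$ over $A$ is just a $k$-algebra map to $A$. Hence $R(\Lambda,k)=\Lambda$ and $R(\Gamma,k)=\Gamma$, and both are universal.

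In $K\otimes_k\Lambda$, the element $y-t^{1/p}x$ lies in $\mathfrak m\setminus\mathfrak m^2$ and has $p$-th power zero. In $K\otimes_k\Gamma$, an element $u=\sum c_{ij}x^iy^j\in\mathfrak m$ satisfies
$$u^p=\sum c_{ij}^p\,t^jx^{p(i+j)}-c_{01}^p\,v .$$
If $u^p=0$, the coefficient of $v$ gives $c_{01}=0$. The coefficient of $x^p$ then gives $c_{10}=0$, so $u\in\mathfrak m^2$. Therefore $\Lambda\not\cong\Gamma$ as $k$-algebras. This proves B(2). ∎
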